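# Separating finite subgroups of a field with Bézout's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell, Chuai, Shank and Wehlau proved that rational functions distinguish the finite additive subgroups of a field of characteristic $p$ up to scaling. They gave explicit separating sets when the rank is prime or less than twelve. We give one short proof for every rank and every field of characteristic $p$. It uses no invariant theory and no division into ranks: it writes down the scaling factor. An independent appendix gives a short proof of their description of the ring of invariants in rank five.

## 1. The theorem

Let $F$ be a field of characteristic $p>0$ and fix $r\ge1$. A subgroup of $(F,+)$ has *rank* $r$ if it has order $p^r$. Two such subgroups are *equivalent* if $E'=\alpha E$ for some $\alpha\in F^\times$.

A subgroup $E$ of rank $r$ is the set of roots of
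$$P_E(t)=\prod_{c\in E}(t-c)=t^{p^r}+d_1(E)\,t^{p^{r-1}}+\dots+d_r(E)\,t .$$
This classical form follows from $P_{\{0\}}(t)=t$ by adjoining one generator at a time. Indeed, if $P_E$ is additive and $c\notin E$, then
$$P_{E+\mathbb F_pc}(t)=\prod_{k\in\mathbb F_p}\bigl(P_E(t)-kP_E(c)\bigr)=P_E(t)^p-P_E(c)^{p-1}P_E(t).$$
The $d_i(E)$ are, by definition, the Dickson invariants evaluated at a basis of $E$. We have $d_r(E)\neq0$ because $0$ is a simple root. Since $P_{\alpha E}(t)=\alpha^{p^r}P_E(t/\alpha)$,
$$d_i(\alpha E)=\alpha^{w_i}d_i(E),\qquad w_i=p^{r-i}(p^i-1).\tag{1}$$
Call $\sum k_iw_i$ the *weight* of the Laurent monomial $\prod d_i^{k_i}$.

For distinct $i,j\in\{1,\dots,r-1\}$, put
$$g_i=\gcd(w_i,w_r)=p^{\gcd(i,r)}-1,\qquad e_{ij}=\frac{g_i}{\gcd(g_i,w_j)}=\frac{p^{\gcd(i,r)}-1}{p^{\gcd(i,j,r)}-1}.$$
Since $g_i$ divides $e_{ij}w_j$, there are integers $a,b\ge0$ with $e_{ij}w_j+aw_i=bw_r$. Take the least such pair (any other would also do), and define
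$$v_i=\frac{d_i^{\,w_r/g_i}}{d_r^{\,w_i/g_i}},\qquad m_{ij}=\frac{d_j^{\,e_{ij}}\,d_i^{\,a}}{d_r^{\,b}} .$$
These monomials have weight zero and are defined on every subgroup of rank $r$.

**Theorem 1.** *Let $\mathcal M$ consist of $v_1,\dots,v_{r-1}$ together with either one of $m_{ij},m_{ji}$ for each pair $\{i,j\}\subseteq\{1,\dots,r-1\}$. Two subgroups of $F$ of rank $r$ are equivalent if and only if each of the $\binom r2$ monomials in $\mathcal M$ takes the same value on both.*

### Earlier results

The main theorem of Campbell, Chuai, Shank and Wehlau [2] assumes that $F$ is algebraically closed, and has two parts.

* In every rank, finitely many monomials in $d_1,\dots,d_{r-1},d_r^{-1}$ separate the equivalence classes [2, Proposition 2.2]. The proof uses the linear reductivity of $F^\times$, the separation of closed orbits by invariants, and an analysis of orbit closures.
* Explicit separating sets are given when $r$ is prime or $r<12$ [2, §4]. The proof starts from the first part and expresses an arbitrary invariant through the listed ones on successive strata. Prime rank and ranks $4,6,8,9,10$ are treated separately.

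Two other lines of work bear on the problem.

The analogous scaling problem for Drinfeld modules was solved in every rank by Potemine [9], using a full generating set of invariants. Breuer and Rück [1, Proposition 1.1] give a short proof that the whole ring of invariants separates. That argument does not yield the small sets of [2].

Domokos [3, Theorem 2.1] characterised separating sets of monomials for finite abelian groups. For a cyclic group, a set of invariant monomials separates exactly when, for every set $J$ of at most two variables, its members supported in $J$ generate the group of invariant Laurent monomials in $J$. The proof uses separation of orbits by the full invariant ring, and the Helly property of cosets from [5]. Separating monomials indexed by pairs also occur in a construction of Dufresne; see [6, Proposition 5.1]. For tori and diagonalizable groups see [4, 7].

After normalising $d_r=1$ over an algebraic closure, Theorem 1 can be deduced from Domokos's criterion and Step 1 below. This is the shortest route through existing results that we know.

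### What is new

The contribution is the direct proof in §2. It uses neither the ring of invariants, a separation theorem, a Helly property nor a stratification.

Its two ingredients are familiar. Step 1 is the two-index case of the elimination in [2]. The Bézout product in Step 2 is a standard way to compare points of a weighted projective space; see Lercier and Ritzenthaler [8]. The point is that this product needs only relations between *two* coefficients at a time, and $\mathcal M$ supplies those.

Compared with [2], the restrictions on $r$ and $F$ disappear, and we obtain a formula for the scaling factor. Section 3 recovers the lists of [2] and shows that $\binom r2$ monomials are necessary over an algebraically closed field.

## 2. Proof of Theorem 1

Equivalent subgroups give equal values, by (1). We prove the converse.

**Step 1.** Let $i,j<r$ be distinct. The two exponents in $v_i$ are coprime, so every Laurent monomial of weight zero in $d_i,d_r$ is an integer power of $v_i$.

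Now let $f$ be a Laurent monomial of weight zero in $d_i,d_j,d_r$, and let $k$ be its exponent of $d_j$. Then $g_i\mid kw_j$, so $e_{ij}\mid k$. Dividing $f$ by $m_{ij}^{k/e_{ij}}$ removes $d_j$. Hence $f$ is a product of integer powers of $m_{ij}$ and $v_i$.

**Step 2.** Suppose that $E$ and $E'$ agree on $\mathcal M$. Since $v_i$ vanishes exactly when $d_i$ does, the set $S=\{i:d_i\neq0\}$ is the same for both groups. It contains $r$. For $i\in S$ put
$$c_i=\frac{d_i(E')}{d_i(E)},\qquad n_i=\frac{w_i}{\delta},\qquad\text{where }\delta=\gcd\{w_i:i\in S\}.$$
For $i,j\in S$, the monomial $d_i^{\,n_j}/d_j^{\,n_i}$ has weight zero. By Step 1, it is a product of integer powers of members of $\mathcal M$ that involve only $d_i,d_j,d_r$. These members have equal non-zero values at $E$ and $E'$. Therefore
$$c_i^{\,n_j}=c_j^{\,n_i}\qquad(i,j\in S).$$

By Bézout's identity, choose integers $x_i$ with $\sum_{i\in S}x_in_i=1$. In an algebraic closure of $F$, choose $\alpha$ with
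$$\alpha^{\delta}=\prod_{i\in S}c_i^{\,x_i}.$$
Then for every $j\in S$,
$$\alpha^{w_j}=\prod_{i\in S}c_i^{\,n_jx_i}=\prod_{i\in S}c_j^{\,n_ix_i}=c_j .$$
By (1), $P_{\alpha E}=P_{E'}$, so $\alpha E=E'$. Finally, $\alpha$ is the quotient of a non-zero element of $E'$ by one of $E$, so $\alpha\in F^\times$. ∎

## 3. The statements of [2], and sharpness

### The explicit lists

Our $v_i$ is the $v_i$ of [2]. If $\gcd(i,r)\mid j$, then $e_{ij}=1$, and $m_{ij}$ is the invariant called $v_{ij}$ there. If $\gcd(i,r)=2$ and $j$ is odd, then $e_{ij}=p+1$, and $m_{ij}$ is the invariant called $u_{ij}$.

To obtain the lists of [2] from Theorem 1, choose $m_{ij}$ whenever $i$ precedes $j$ in the following order.

| rank | order | statement in [2] |
|---|---|---|
| prime | $1,2,\dots,r-1$ | Theorem 4.2 |
| 4 | $1,3,2$ | Theorem 4.3 |
| 6 | $1,5,2,4,3$ | Theorem 4.5 |
| 8 | $1,3,5,7,2,6,4$ | Theorem 4.6 |
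| 9 | $1,2,4,5,7,8,3,6$ | Theorem 4.7 |
| 10 | $1,3,7,9,2,4,6,8,5$ | Theorem 4.8 |

Every chosen $m_{ij}$ is a $v_{ij}$, except when $r\in\{6,10\}$, $i$ is even and $j=r/2$. In those cases it is $u_{ij}$.

In ranks $8$, $9$ and $10$, the condition "$i<j$" printed in [2] must be read in this order, which is the one used in the proofs there. Read numerically, it would omit the pair $\{2,3\}$ in ranks $8$ and $10$, and the pair $\{3,4\}$ in rank $9$. By Proposition 2 below, the sets would then fail to separate.

### The general statement

Theorem 1 contains the separation assertions of [2, Proposition 2.2]. That proposition also asserts finite generation, which is immediate as follows.

Adjoin a variable $\tau$ of weight $-w_r$. Let $R$ be the span of the monomials of weight zero in $F[d_1,\dots,d_r,\tau]$. For infinite $F$, this is the ring of $F^\times$-invariants.

A monomial of $R$ that involves $d_r$ is divisible by $d_r\tau$. One in which $d_i$ has exponent at least $w_r$ is divisible by $d_i^{w_r}\tau^{w_i}$. Only finitely many other monomials have weight zero. Thus $R$ is generated by $d_r\tau$ and finitely many monomials in $d_1,\dots,d_{r-1},\tau$.

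### No smaller set of monomials separates

The *support* of a monomial is the set of $i<r$ for which $d_i$ occurs in it.

**Proposition 2.** *Let $F$ be algebraically closed. Suppose that a set of weight-zero monomials in $d_1,\dots,d_{r-1},d_r^{-1}$ separates the equivalence classes. Then every subset $J\subseteq\{1,\dots,r-1\}$ of size one or two is the support of some member. In particular, the set has at least $\binom r2$ members.*

*Proof.* For any $z_j\in F$, the polynomial $t^{p^r}+\sum_{j\in J}z_jt^{p^{r-j}}+t$ is additive and has derivative $1$. Its roots therefore form a subgroup of rank $r$.

If $J=\{i\}$, the groups with $z_i=0$ and $z_i=1$ are inequivalent. Only a monomial with support $\{i\}$ can distinguish them.

If $J=\{i,j\}$, consider the groups of this form with $v_i=v_j=1$. There are $w_r^2/(g_ig_j)$ of them. This exceeds $w_r$, because $g_ig_j\le(p^{r/2}-1)^2<w_r$. An equivalence class contains at most $w_r$ of them, because $d_r=1$ forces $\alpha^{w_r}=1$. So two of them are inequivalent. But a weight-zero monomial whose support is not $J$ either vanishes on all these groups or is a power of $v_i$ or of $v_j$. In either case it is constant on them. ∎

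## Appendix. Generators in rank five

Nothing above depends on this appendix. It gives a short replacement for the longest proof in [2], that of Theorem 7.1, which lists the minimal generators of $R$ for $r=5$.

Write $[k]=1+p+\dots+p^{k-1}$ and $N=[5]$. Since $w_i=w_5-(p-1)[5-i]$, the monomial $d_1^Ad_2^Bd_3^Cd_4^D$ can be completed to weight zero by a power of $\tau$ exactly when $N$ divides
$$L_1=[4]A+[3]B+[2]C+D.$$
Call a non-zero vector $(A,B,C,D)\in\mathbb Z_{\ge0}^4$ with this property a *solution*. Call it *primitive* if no other solution lies below it componentwise. The ring $R$ is minimally generated by $d_5\tau$ and the monomials given by the primitive solutions.

We use the identities
$$N=1+p[4]=[2]+p^2[3]=[3]+p^3[2],\qquad [4]=(p^2+1)[2],\qquad (p^3+1)[3]=1+pN .$$
They show that each $u$ in the table is a unit modulo $N$, and that $L_k\equiv uL_1\pmod N$ on the indicated face of $\mathbb Z_{\ge0}^4$.

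| $k$ | face | $L_k$ | $u$ |
|---|---|---|---|
| 1 | everything | $[4]A+[3]B+[2]C+D$ | $1$ |
| 2 | $D=0$ | $p^2A+p[2]B+[3]C$ | $-p^3$ |
| 3 | $C=D=0$ | $pA+[2]B$ | $-p^2$ |
| 4 | $B=C=D=0$ | $A$ | $-p$ |
| 5 | $B=D=0$ | $(p^2+1)A+C$ | $[2]^{-1}$ |
| 6 | $C=0$ | $(p^3+p+1)A+B+(p^3+1)D$ | $p^3+1$ |

Let $\mathcal F_k$ be the set of points of the $k$-th face with $L_k=N$.

**Theorem 3.** *The set of primitive solutions is $\mathcal F_1\cup\dots\cup\mathcal F_6$.*

*Proof.* The solutions on the $k$-th face are the points where $L_k$ is a positive multiple of $N$. The coefficients of $L_k$ on that face are positive, so every member of $\mathcal F_k$ is primitive.

Suppose that $Q=(A,B,C,D)$ is primitive and lies in no $\mathcal F_k$. Then no member of any $\mathcal F_k$ lies below $Q$. Also, $L_k(Q)\ge2N$ whenever $Q$ is on the $k$-th face.

**Case 1: $D>0$.** Since $(p,0,0,1)\in\mathcal F_1$, we have $A<p$.

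Suppose $B\le p^2$. Then $[3]B<N$, so $[4]A+[2]C+D>N$. Regard $A,C,D$ as numbers of coins of values $[4],[2],1$, and pay the amount $N$ as follows. Put down one unit coin, leaving $p[4]$ owed. Then put down the other coins in decreasing order of value. Since $[2]\mid[4]$, the amount owed is always a multiple of the next coin, so we reach $N$ exactly. This gives a member of $\mathcal F_1$ below $Q$, which is impossible.

Hence $B>p^2$, and $C=0$ because $(0,p^2,1,0)\in\mathcal F_1$. The vector
$$Q_A=(A,\ p^2-pA,\ 0,\ p+1-A)$$
lies in $\mathcal F_1\cap\mathcal F_6$. It is not below $Q$, so $D<p+1-A$. Thus $L_6(A,0,0,D)<N$, and lowering $B$ gives a member of $\mathcal F_6$ below $Q$, a contradiction.

**Case 2: $C=D=0$.** We have $B>0$, as otherwise $(N,0,0,0)$ lies below $Q$. We have $A>p$, as otherwise $L_6(A,0,0,0)<N$ and we can lower $B$ as before. Since $(p,p^3+1,0,0)$ and $(p[3],1,0,0)$ lie in $\mathcal F_3$, it follows that $B\le p^3$ and $A<p[3]$. Then $L_3(Q)<p^2[3]+p^3[2]<2N$, a contradiction.

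**Case 3: $D=0$ and $C>0$.** The vectors $(0,p^2,1,0)\in\mathcal F_1$ and $(p^2+p,0,1,0)\in\mathcal F_5$ show that $B<p^2$ and $A<p^2+p$. Consequently
$$(p^2+1)A+C<N,\qquad pA+[2]B<2p^2[2]<N.\tag{2}$$
For the first inequality, note that $(p^2+1)A<N$. If the inequality failed, setting $B=0$ and lowering $C$ if necessary would give a member of $\mathcal F_5$ below $Q$.

For any solution with $D=0$, write $L_1=hN$ and $L_2=mN$. Reducing $L_1=hN$ modulo $[2]$ gives $B=h+[2]y$ with $y\in\mathbb Z$. Solving these three linear equations gives
$$A=ph-m-y,\qquad B=h+[2]y,\qquad C=m+pz,\qquad\text{where } z=pm-h-y.\tag{3}$$
Call an integer triple $(h,m,y)$ *admissible* if
$$h,m\ge1,\qquad y\ge0,\qquad m+y\le ph,\qquad h+y\le pm .$$
Every admissible triple gives a solution through (3).

Substituting (3) verifies the identities
$$Ny=p^3B-\bigl((p^2+1)A+C\bigr),\qquad Nz=p^2[2]C-\bigl(pA+[2]B\bigr).$$
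For $Q$, the inequalities (2) therefore give $y,z\ge0$. Together with $A\ge0$, this shows that the triple of $Q$ is admissible. It has $h,m\ge2$, and $y<p$ because $B<p^2$. Put
$$h'=\min\{h-1,\ p(m-1)\},\qquad m'=\min\{m-1,\ p(h-1)\}.$$
Then $1\le h'\le pm'$ and $1\le m'\le ph'$, so $(h',m',0)$ is admissible. Also, $h-h'=\max\{1,\ h-pm+p\}$ lies between $1$ and $p-y$, and by symmetry so does $m-m'$. Hence $(h-h',m-m',y)$ is admissible. Since (3) is linear, $Q$ is a sum of two solutions, a contradiction. ∎

**Comparison with [2, Theorem 7.1].** There the answer is the set of lattice points in the following simplices. We omit the exponent of $\tau$, which is determined by the others.

| name | vertices | family |
|---|---|---|
| $\mathcal T_1$ | $(p,0,0,1),\ (0,p^2,0,[2]),\ (0,0,p^3,[3]),\ (0,0,0,N)$ | $\mathcal F_1$ |
| $\mathcal T_2$ | $(p,0,0,1),\ (0,p^2,1,0),\ (0,0,p^3+p,1),\ (0,0,p^3+1,p^2)$ | $\mathcal F_1$ |
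| $\Delta_1$ | $(0,p^2,1,0),\ (p-1,1,p^2-p+1,0),\ (0,1,p^3,0)$ | $\mathcal F_1$ |
| $\Delta_2$ | $(0,p^2,1,0),\ (p-1,1,p^2-p+1,0),\ (p^2-1,p,1,0)$ | $\mathcal F_2$ |
| $\mathcal L_2$ | $(p,p^3+1,0,0),\ (p[3],1,0,0)$ | $\mathcal F_3$ |
| $\{v_1\}$ | $(N,0,0,0)$ | $\mathcal F_4$ |
| $\mathcal L_1$ | $(0,0,N,0),\ (p^2+p,0,1,0)$ | $\mathcal F_5$ |
| $\Delta_3$ | $(0,N,0,0),\ (p,p^3+1,0,0),\ (0,p^3+p^2+1,0,p)$ | $\mathcal F_6$ |

The vertices lie in the stated family, so all the lattice points do. The reverse inclusion is checked as follows.

* In $\mathcal F_3$ we have $B=1+pj$ with $0\le j\le p^2$, which is $\mathcal L_2$. In $\mathcal F_5$ we have $0\le A\le p^2+p$, which is $\mathcal L_1$. Also $\mathcal F_4=\{v_1\}$.
* In $\mathcal F_6$ we have $A+D\le p+1$. The points with $A+D\le p$ form $\Delta_3$. The others are the points $Q_A$ with $0\le A\le p$, which lie in $\mathcal F_1$.
* In $\mathcal F_2$, formula (3) has $m=1$, $h\ge1$ and $h+y\le p$. The points with $y\ge0$ form $\Delta_2$. If $y<0$, then $B=(h+y)+py\ge0$ forces $(h,y)=(p+1,-1)$, an endpoint of $\mathcal L_1$.
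* In $\mathcal F_1$ with $D=0$, formula (3) has $h=1$, $m\ge1$, $y\ge0$ and $m+y\le p$. This is $\Delta_1$.
* For $\mathcal F_1$ with $D>0$, put $s=p^3-p^2A-pB-C$. In the hyperplane $L_1=N$, the simplex $\mathcal T_1$ is given by $A,B,C,s\ge0$, and $\mathcal T_2$ by
$$A\ge0,\qquad B\ge0,\qquad A\ge p(s+1),\qquad B\ge p^2(1-D).$$
Indeed, each inequality is an equality at three vertices and strict at the fourth. So the point lies in $\mathcal T_1$ if $s\ge0$, and in $\mathcal T_2$ if $s<0$.
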